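\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tp}{\tilde{\varphi}}

\begin{document}

\title[Change of variables by homogeneity]{A homogeneity proof of the
superconformal change of variables formulas for $N=1$ Neveu-Schwarz vertex
operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Barron's change of variables formulas for $N=1$
Neveu-Schwarz vertex operator superalgebras. The transformed vertex operator
is shown to be homogeneous, and hence equal to its leading term, which is the
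original vertex operator. One argument covers formal changes of variables at
zero and at infinity, without integrating an infinitesimal formula or using
the group law for coordinate change operators. The convergent case is then
read off from the formal one.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the main results of \cite{B},
Propositions 4.1 and 4.5 there. They describe how the vertex operators of an
$N=1$ Neveu-Schwarz vertex operator superalgebra ($N=1$ NS-VOSA) behave under
a superconformal change $H$ of the variables $X=(x,\varphi)$, at zero or at
infinity. Both say that
\begin{equation}\label{main}
U^{-1}\,Y(\gamma_{H_X}u,H(X))\,U=Y(u,X),
\end{equation}
where $U$ is the operator attached to $H$, and $\gamma_{H_X}$ is the operator
attached to $H$ recentered at $X$.

The idea is as follows. Give $x$ and $\varphi$ the weights $-1$ and
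$-\frac12$, and let $u$ have weight $k$. The right side of (\ref{main}) is
homogeneous of weight $k$, and by inspection it is the leading term of the
left side. So it is enough to show that the left side is homogeneous too.
Homogeneity is an infinitesimal condition, and it follows from the chain rule
and the commutator formula for the single operator $UL_0U^{-1}$.

Sections \ref{prelim} and \ref{vosa} fix notation and list the standard facts
that we use. In Section \ref{statements}, we state the formulas at zero and
at infinity and match them with those of \cite{B}. Section \ref{formal}
contains the proof for formal changes of variables, and Section
\ref{convergent} treats convergent ones. The results of \cite[Sections 7 and
8]{B} on isomorphic families and on annuli are derived there from these
formulas, and we do not repeat them.

For vertex operator algebras the formulas are due to Huang \cite{H}. Barron
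\cite{B} proves their superextensions in two ways. Her geometric proof rests
on the sewing of superspheres \cite{Bm} and the Isomorphism Theorem of
\cite{Bi}. Her algebraic proof exponentiates two bracket formulas and then
factors the exponentials by means of two identities from \cite{Bm}. The
closest work to ours is the shorter proof of the formula at zero by Frenkel
and Ben-Zvi \cite[Lemma 6.5.6]{FB}, carried over to supersymmetric vertex
algebras by Heluani \cite[Section 3]{He}. There one integrates the Lie algebra
action to the group of coordinate changes, uses a cocycle identity to make
this group act on fields, and exponentiates the infinitesimal formula.
Versions using flows are in \cite[Section 10]{G} and \cite[Section 4.2]{R}.

We take from \cite{FB} and \cite{He} the formulation in terms of $H_X$ and the
reading of the commutator formula as a Lie derivative. We need no group law,
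cocycle identity, flow or factorization, and we use the commutator formula only
without odd variables. Two other borrowed ideas should be named. For the
change $e^x-1$, the operator $UL_0U^{-1}$ is Zhu's $L[0]$ \cite{Z}. And the
principle that a formal coordinate is determined by its Euler vector field and
its leading term is that of Poincar\'e linearization.

\section{Preliminaries}\label{prelim}

\subsection{The $N=1$ Neveu-Schwarz algebra}

Let $\Lambda$ be a Grassmann algebra, finite or infinite. Except where
convergence is discussed, it may be any supercommutative $\mathbb{C}$-algebra.
Let $X=(x,\varphi)$ and $W=(w,\rho)$ be pairs of an even and an odd formal
variable.

The Neveu-Schwarz algebra acts on series in $X$, with central charge zero, by
\begin{equation}\label{fields}
L^X_{n-1}=-\Bigl(x^n\partial_x+\frac n2x^{n-1}\varphi\,\partial_\varphi\Bigr),
\qquad
G^X_{n-\frac12}=-x^n(\partial_\varphi-\varphi\,\partial_x),
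\qquad n\in\mathbb{Z},
\end{equation}
and likewise on series in $W$. We also write $L_r$ for $G_r$ when
$r\in\mathbb{Z}+\frac12$. A \emph{combination} over a supercommutative algebra
$R$ is a formal sum $\sum_r c_rL_r$ with $c_r\in R$ of parity $2r$.
Combinations are even, so they obey the rules of ordinary Lie algebras. A
superscript $X$ or $W$ indicates the action (\ref{fields}).

No central term occurs in brackets among the $L_r$ with $r\ge-1$, or among
those with $r\le0$. Hence, within either range, the formula
\begin{equation}\label{ad}
e^PQe^{-P}=e^{\ad P}Q
\end{equation}
gives the same combination in every representation in which we use it.

\subsection{Superconformal series}

Let $D=\partial_\rho+\rho\,\partial_w$; we use the same letter for
$\partial_\varphi+\varphi\,\partial_x$. A pair $(\tilde w,\tilde\rho)$ of an
even and an odd series in $W$ is \emph{superconformal} if
$D\tilde w=\tilde\rho D\tilde\rho$. By the chain rule, composites of such
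pairs are superconformal. Examples are the inversion $I(W)=(1/w,i\rho/w)$, its
inverse, and the shifts
\[
s_X(W)=(w-x-\rho\varphi,\ \rho-\varphi),\qquad
s_X^{-1}(W)=(x+w+\rho\varphi,\ \varphi+\rho).
\]
The following parametrization (cf.\ \cite{Bm}) is needed in order to state the
formulas. We include its proof.

\begin{lem}\label{param}
Let $g=(\tilde w,\tilde\rho)$ be superconformal, with components in
$R[[w]][\rho]$ that vanish at $W=0$. Suppose that the coefficient $c$ of $\rho$
in $\tilde\rho$ is invertible. There is a unique combination
$C=\sum_{r>0}c_rL_r$ over $R$ such that
\[
\gamma_g=e^Cc^{2L_0}\quad\text{satisfies}\quad
(\gamma_g^W)^{-1}f=f\circ g\quad\text{for all } f\in R[[w]][\rho].
\]
\end{lem}

\begin{proof}
We omit the superscript $W$, and give $w$ and $\rho$ the degrees $1$ and
$\frac12$. For $f=\rho$ the condition is
$e^{-C}\rho=\tilde\rho(c^{-2}w,c^{-1}\rho)$. Its part of degree $r+\frac12$ is
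\begin{equation}\label{rec}
c_rL_r\rho=-\bigl[\tilde\rho(c^{-2}w,c^{-1}\rho)\bigr]_{r+\frac12}
+\sum_{n\ge2}\frac{(-1)^n}{n!}\sum_{r_1+\dots+r_n=r}
c_{r_1}L_{r_1}\cdots c_{r_n}L_{r_n}\rho .
\end{equation}
As $L_r\rho$ is a nonzero multiple of the only monomial of that degree, this
recursion has a unique solution.

By (\ref{fields}), each $[L_r,D]$ is a function times $D$. Hence so is
$\gamma_gD\gamma_g^{-1}$, which implies that
$(\gamma_g^{-1}w,\gamma_g^{-1}\rho)$ is superconformal. Thus
$D(\gamma_g^{-1}w)=\tilde\rho D\tilde\rho=D\tilde w$. Since $D$ kills only
constants, $\gamma_g^{-1}w=\tilde w$. Finally, $\gamma_g^{-1}$ is a continuous
automorphism, so the condition holds for all $f$.
\end{proof}

\section{$N=1$ Neveu-Schwarz vertex operator superalgebras}\label{vosa}

Let $(V,Y,\mathbf{1},\tau)$ be an $N=1$ NS-VOSA \cite[Definition 3.1]{B}. It
is a $\Lambda$-module $V=\coprod_{k\in\frac12\mathbb{Z}}V_{(k)}$ with weights
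bounded below, and $Y$ is $\Lambda$-bilinear. The Neveu-Schwarz algebra acts on
$V$, with $L_0=k$ on $V_{(k)}$; we write this action without a superscript.
Let $\bar V=\prod_kV_{(k)}$, and let $V'$ be the graded dual. For series $f_i$
in $X$, we set $Y(\sum f_iu_i,\,\cdot\,)=\sum f_iY(u_i,\,\cdot\,)$.

Put $Y(u,x)=Y(u,(x,0))=\sum_nu_nx^{-n-1}$. We use two facts about $Y$. The
first is the $G(-\frac12)$-derivative axiom, which in components reads
\begin{equation}\label{der}
Y(u,X)=Y(e^{\varphi G_{-1/2}}u,x),\qquad \partial_xY(u,x)=Y(L_{-1}u,x).
\end{equation}
The second is the usual commutator formula
$[a_n,Y(u,x)]=\sum_{j\ge0}\binom njx^{n-j}Y(a_ju,x)$, a residue of the Jacobi
identity with the odd variables set to zero. Define
\[
L_{n-1}[x]=\sum_{j\ge0}\binom njx^{n-j}L_{j-1},\qquad
G_{n-\frac12}[x]=\sum_{j\ge0}\binom njx^{n-j}G_{j-\frac12},
\]
and define $Q[x]$ by linearity for a finite combination $Q$ over $\Lambda$.
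Since $G_{n-1/2}=\tau_n$ and $L_{n-1}=\omega_n$ for
$\omega=\frac12G_{-1/2}\tau$, we have
\begin{equation}\label{comm}
[Q,Y(u,x)]=Y(Q[x]u,x).
\end{equation}
By (\ref{fields}) and the binomial theorem, $Q[x]$ is just the vector field
$Q$ expanded about the point $(x,0)$:
\begin{equation}\label{taylor}
Q[x]^W\bigl(f(x+w,\rho)\bigr)=(Q^Xf)(x+w,\rho).
\end{equation}

\section{The change of variables formulas}\label{statements}

We consider superconformal series $H(X)=(\tx,\tp)$ of two kinds.
\begin{itemize}
\item \emph{At zero:} $R=\Lambda[[x]][\varphi]$, the series $\tx,\tp\in R$
vanish at $X=0$, and the coefficient $b$ of $\varphi x^0$ in $\tp$ is
invertible.
\item \emph{At infinity:} $R=\Lambda[[x^{-1}]][\varphi]$, the series $\tx-x$
and $\tp$ lie in $R$, and the coefficient $b$ of $\varphi x^0$ in $\tp$ is $1$.
(This $H$ is called $H\circ I$ in \cite{B}.)
\end{itemize}
In both cases
\[
H_X=s_{H(X)}\circ H\circ s_X^{-1}
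\]
is a superconformal series in $W$ over $R$ that vanishes at $W=0$. Its odd
component is
\begin{equation}\label{odd}
\tilde\rho=\rho D\tp+\sum_{n\ge1}\frac{w^n}{n!}
\bigl(D^{2n}\tp+\rho D^{2n+1}\tp\bigr).
\end{equation}
Since $c=D\tp$ is a unit of $R$, Lemma \ref{param} defines
$\gamma_{H_X}=e^Cc^{2L_0}$. The weights of $V$ are bounded below, so
$\gamma_{H_X}$ and $\gamma_{H_X}^{-1}$ are well-defined operators on
$R\otimes_\Lambda V$.

Let $\Omega\subset\mathbb{C}$ be a punctured disc centered at zero or at
infinity, respectively, and let $h(x)$ be the body of $\tx$ at $\varphi=0$.
Call $H$ \emph{regular on $\Omega$} if it converges there and neither $h$ nor
$h'$ has a zero in $\Omega$. Convergence always refers to each Grassmann
component.

\subsection{Change of variables at zero}

\begin{prop}[{\cite[Proposition 4.1]{B}}]\label{zero}
Let $H$ be a change of variables at zero. For $u,v\in V$, we have in
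$V((x))[\varphi]$
\begin{align}
\gamma_HY(u,X)v&=Y(\gamma_{H_X}u,H(X))\gamma_Hv,\label{z1}\\
Y(u,H(X))v&=\gamma_HY(\gamma_{H_X}^{-1}u,X)\gamma_H^{-1}v.\label{z2}
\end{align}
If $H$ is regular on $\Omega$ and the body of $z$ lies in $\Omega$, then the
two sides of each formula, paired with any $v'\in V'$, converge absolutely at
$X=(z,\theta)$ to the same value.
\end{prop}

\subsection{Change of variables at infinity}

\begin{prop}[{\cite[Proposition 4.5]{B}}]\label{infinity}
Let $H$ be a change of variables at infinity. Then $H=e^{-P^X}X$ for a unique
combination $P=\sum_{r<0}p_rL_r$ over $\Lambda$. Let $\xi_H^*=e^{-P}$, acting
on $\bar V$. For $u,v\in V$, we have in $\bar V[[x,x^{-1}]][\varphi]$
\begin{align}
Y(u,X)\xi_H^*v&=\xi_H^*Y(\gamma_{H_X}u,H(X))v,\label{i1}\\
Y(u,H(X))v&=(\xi_H^*)^{-1}Y(\gamma_{H_X}^{-1}u,X)\xi_H^*v.\label{i2}
\end{align}
The convergence statement of Proposition \ref{zero} holds for these formulas
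as well.
\end{prop}

The next two remarks compare these statements with those of \cite{B}. They are
not used in the proofs.

\begin{rema}
In place of $\gamma_{H_X}$, \cite{B} has the operator
$S=a^{-2L_0}e^{-\Theta}e^{-2\Theta_0L_0}$, written $\gamma_{\Theta(H,X)}$ at
zero and $\xi_{\Theta(H\circ I,X)}$ at infinity. Here $a=b^{-1}$, and
$\Theta_0$ and $\Theta=\sum_{r>0}\Theta_rL_r$ are defined by
\[
H_X^{-1}(a^{-2}w,a^{-1}\rho)=e^{-\Theta^W}e^{-2\Theta_0L_0^W}W.
\]
This says that $S^W$ is substitution of $H_X^{-1}$. Moving $a^{-2L_0}$ to the
right and applying Lemma \ref{param}, we get $S=\gamma_{H_X}$, with
$\Theta_r=-b^{2r}c_r$ and $\Theta_0=-\log(c/b)$ in $R$. In \cite{B}, $H$ is
first rescaled by a variable $t^{1/2}$, and part of the assertion is that one
may put $t^{1/2}=1$ in $S^{\pm1}$. This follows on replacing $\Lambda$ by
$\Lambda[t^{\pm1/2}]$ above: each monomial in $X$ then carries a Laurent
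polynomial in $t^{1/2}$.
\end{rema}

\begin{rema}
The convergence statements of \cite{B} refer to the ``domain of convergence''
of $H$. As \cite[Examples 5.1 and 5.2]{B} show, this means a disc on which
sewing is possible, so that $H$ is invertible there and $H(z,\theta)$ stays
away from the puncture at zero. Such an $H$ is regular. Convergence of $H$ alone
would not suffice. The weight zero component of $Y(\tau,H(X))\tau$ is
$\frac23(\operatorname{rank}V)\,\tx^{-3}\mathbf{1}$, and $\tx^{-3}$ has poles
away from the origin for the entire maps $(e^x-1,e^{x/2}\varphi)$ and
$(x+1,\varphi)$.
\end{rema}

\section{Proof for formal superconformal changes of variables}\label{formal}

Let $\A=\Lambda((x))[\varphi]$ at zero and $\A=\Lambda((x^{-1}))[\varphi]$ at
infinity. Substitution of $I$ identifies these two algebras and takes each
$L_r^X$ to a nonzero multiple of $L_{-r}^X$. So Lemma \ref{param}, applied to
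$I^{-1}\circ H\circ I$ (for which $c=1$), gives the existence and uniqueness of
$P$ in Proposition \ref{infinity}.

From now on we treat the two cases together. Put $U=\gamma_H$ at zero and
$U=e^P$ at infinity. In both cases
\[
U=e^Pb^{2L_0},\qquad (U^X)^{-1}f=f\circ H\quad\text{for } f\in\A,
\]
where $P$ is a combination over $\Lambda$ whose indices are all positive or
all negative, respectively. It suffices to prove (\ref{main}). Indeed,
(\ref{z1}) and (\ref{i1}) are rearrangements of it, and (\ref{z2}) and
(\ref{i2}) follow by $\A$-linearity on replacing $u$ by $\gamma_{H_X}^{-1}u$.
So fix $u\in V_{(k)}$ and put
\[
F=Y(\gamma_{H_X}u,H(X)),\qquad \Phi=U^{-1}FU.
\]

\subsection{The leading term}

Give $x$ and $w$ weight $-1$, give $\varphi$ and $\rho$ weight $-\frac12$, and
give $\Lambda$ weight $0$. An operator has weight $m$ if it raises weights by
$m$, so $L_r$ has weight $-r$. Weights add in products.

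Let $\E$ be the space of formal sums $\sum x^n\varphi^eT_{m,n,e}$, with
$T_{m,n,e}$ an operator of weight $m$ on $V$, in which the weights $m-n-e/2$ of
the nonzero terms are bounded above (at zero) or below (at infinity). The
weights in $U^{\pm1}$ and in elements of $\A$ are bounded on the same side.
Hence we may multiply elements of $\E$ by these, on the left or the right, and
each coefficient of the product is a finite sum. An element of $\E$ maps $V$
to $\bar V[[x,x^{-1}]][\varphi]$, and at zero to $V((x))[\varphi]$.

The derivation $\Delta=L_0^X$ multiplies each monomial in $X$ by its weight.
So $T\in\E$ is homogeneous of weight $k$ if and only if
\begin{equation}\label{hom}
\Delta T+[L_0,T]=kT.
\end{equation}
By (\ref{der}) and (\ref{comm}), this holds for $T=Y(u,X)$.

For any series or operator $T$, and $T_0$ homogeneous of a given weight, write
$T\sim T_0$ if all terms of $T-T_0$ have strictly smaller weight (at zero) or
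strictly larger weight (at infinity). This relation respects products, and
inverses when $T_0$ is invertible.

\begin{lem}\label{lead}
$F$ and $\Phi$ lie in $\E$, and $\Phi\sim Y(u,X)$.
\end{lem}

\begin{proof}
We have $U\sim b^{2L_0}$, so $\tx\sim b^2x$ and $\tp\sim b\varphi$. By
(\ref{odd}), $c\sim b$ and $\tilde\rho(c^{-2}w,c^{-1}\rho)\sim\rho$. Induction
on $r$ in (\ref{rec}) now shows that all terms of $c_rL_r$ have negative weight
(at zero) or positive weight (at infinity). Thus $\gamma_{H_X}\sim b^{2L_0}$.
It follows that $F,\Phi\in\E$ and
\[
\Phi\sim b^{-2L_0}\,Y(b^{2k}u,(b^2x,b\varphi))\,b^{2L_0}=Y(u,X),
\]
where the equality holds because $Y(u,X)$ is homogeneous of weight $k$.
\end{proof}

\subsection{Homogeneity}

\begin{lem}\label{homog}
$\Phi$ is homogeneous of weight $k$.
\end{lem}

\begin{proof}
Let $Q=e^{\ad P}L_0$. By (\ref{ad}), this combination acts as $UL_0U^{-1}$
both on $V$ and on $\A$. On $\A$ this means that
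\begin{equation}\label{euler}
\Delta(f\circ H)=(Q^Xf)\circ H.
\end{equation}
Formulas (\ref{comm}) and (\ref{taylor}) hold for this $Q$ with $\tx$ in place
of $x$. Indeed, for a single $L_r$ we may substitute $\tx$ coefficient by
coefficient, and we may sum over $r$ because $L_r[\tx]\sim L_r[b^2x]$, which
has weight $-r$.

Let $\g$ be the Lie algebra of combinations $\sum_{r\ge-1}a_rL_r$ over $\A$.
Adjoin $\Delta$ to it, with $[\Delta,\sum a_rL_r]=\sum(\Delta a_r)L_r$. The
resulting Lie algebra acts on the two spaces
\[
\A\otimes_\Lambda V\qquad\text{and}\qquad\A[[w]][\rho],
\]
where $\Delta$ acts through $\A$ and $\g$ acts $\A$-linearly (on the second
space by the $L_r^W$). Put
\[
\Gamma=e^{\tp G_{-1/2}}\gamma_{H_X},\qquad
\nabla=\Delta+(\Delta\tx)L_{-1}+Q[\tx]\ \in\ \Delta+\g .
\]
By (\ref{der}), $F=Y(\Gamma u,\tx)$. By (\ref{der}), the chain rule and
(\ref{comm}),
\begin{equation}\label{ward}
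\Delta F+[Q,F]=Y(\nabla\Gamma u,\tx).
\end{equation}
We claim that
\begin{equation}\label{key}
\nabla=\Gamma(\Delta+L_0)\Gamma^{-1}.
\end{equation}

By (\ref{ad}), the right side acts on both spaces as one and the same element
\[
\nabla'=e^{\ad\tp G_{-1/2}}\,e^{\ad C}
\bigl(\Delta+L_0-2c^{-1}(\Delta c)L_0\bigr)\ \in\ \Delta+\g .
\]
(The inner series converges since $\ad C$ raises indices, and the outer one
terminates since $\tp^2=0$.) By (\ref{fields}), an element of $\g$ that kills
$w$ and $\rho$ is zero. So it is enough to compare $\nabla$ and $\nabla'$ on the
functions $Jf=f(\tx+w,\rho)$, $f\in\A$, which include $\tx+w$ and $\rho$.

The derivation $\Delta+(\Delta\tx)L_{-1}^W=\Delta-(\Delta\tx)\partial_w$ kills
$Jf$. Hence $\nabla Jf=JQ^Xf$ by (\ref{taylor}). On the other hand,
$e^{-\tp G^W_{-1/2}}$ is substitution of $(w+\rho\tp,\tp+\rho)$, so
\[
\Gamma^{-1}Jf=f\circ s_{H(X)}^{-1}\circ H_X=f\circ H\circ s_X^{-1}.
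\]
The operator $\Delta+L_0^W$ multiplies each monomial in $X$ and $W$ by its
weight, and substitution of $s_X^{-1}(W)$ preserves weights. With
(\ref{euler}), this gives
\[
(\Delta+L_0^W)\Gamma^{-1}Jf=\bigl(\Delta(f\circ H)\bigr)\circ s_X^{-1}
=\Gamma^{-1}JQ^Xf.
\]
Thus $\nabla'Jf=JQ^Xf$ as well, which proves (\ref{key}).

Now $\nabla\Gamma u=\Gamma(\Delta+L_0)u=k\Gamma u$, so (\ref{ward}) reads
$\Delta F+[Q,F]=kF$. Conjugation by the operator $U$ on $V$ commutes with
$\Delta$, and $U^{-1}QU=L_0$. Therefore $\Phi$ satisfies (\ref{hom}).
\end{proof}

By Lemma \ref{homog}, every term of $\Phi-Y(u,X)$ has weight $k$. By Lemma
\ref{lead}, it has no term of weight $k$. Hence $\Phi=Y(u,X)$, which is
(\ref{main}). This proves the formal parts of Propositions \ref{zero} and
\ref{infinity}. \qed

\section{Proof for convergent superconformal changes of
variables}\label{convergent}

Let $H$ be regular on $\Omega$, and let $\A_\Omega\subset\A$ be the subalgebra
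of series that converge on $\Omega$. Being Laurent series, they converge
absolutely. This subalgebra contains $\tx$ and all $D^n\tp$.

It also contains $\tx^{-1}$ and $c^{-1}$. Indeed, applying $D$ to
$D\tx=\tp D\tp$ shows that the body of $c$ squares to $h'$. So for $f=\tx$ or
$f=c$, the body $f_B(x)$ has no zero in $\Omega$, and the expansion of $1/f_B$
converges there. In the series $f^{-1}=\sum_{n\ge0}(f_B-f)^nf_B^{-n-1}$, only
finitely many terms contribute to each Grassmann component.

By (\ref{rec}) and (\ref{odd}), each $c_r$ is a polynomial in $c^{-1}$ and the
$D^n\tp$. So $\gamma_{H_X}^{\pm1}u$ is a finite sum of vectors with
coefficients in $\A_\Omega$. The matrix coefficients of $Y$ are Laurent
polynomials. Hence, for $v\in V$ and $v'\in V'$, the right side of
\begin{equation}\label{matrix}
\langle v',UY(u,X)U^{-1}v\rangle=\langle v',Y(\gamma_{H_X}u,H(X))v\rangle
\end{equation}
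is a polynomial in $\tx^{\pm1}$, $c^{-1}$ and the $D^n\tp$. It lies in
$\A_\Omega$, and its sum at $Z=(z,\theta)$ is
$\langle v',Y(\gamma_{H_Z}u,H(Z))v\rangle$. By (\ref{main}), the left side is
the same series, so it converges absolutely to the same value. For homogeneous
$u$, $v$ and $v'$, this is also the absolute convergence of the sum over
intermediate weights on the left of (\ref{z1}) or (\ref{i1}), since each such
weight contributes one monomial in $X$.

Finally, $U^{\pm1}$ preserves $V$ at zero, and its adjoint preserves $V'$ at
infinity. So each of (\ref{z1})--(\ref{i2}), paired with $v'$, is a finite
$\A_\Omega$-linear combination of identities (\ref{matrix}). This completes
the proof of Propositions \ref{zero} and \ref{infinity}. \qed

\end{document}
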